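\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\fM{\mathfrak M}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\bs{\mathbf s}
\def\lra{\longrightarrow}
\def\ov#1{\overline{#1}}
\def\wh#1{\widehat{#1}}
\def\wt#1{\widetilde{#1}}
\def\ev{\textnormal{ev}}
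\def\vir{\textnormal{vir}}
\def\Flux{\textnormal{Flux}}
\def\Hom{\textnormal{Hom}}
\def\Pic{\textnormal{Pic}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On the Optimal Vanishing Range for\\ Relative Gromov-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We extend Tehrani-Zinger's vanishing theorem for relative Gromov-Witten invariants
from divisors fibered over tori to all symplectic divisors.
For a connected divisor with rim tori module of rank~$\rho$,
the invariants with $\ell$ contact points vanish in the top $\min(\rho,\ell)$ degrees
of the relative insertion, as do their rim tori refinements.
We show that this range is optimal for every $\rho$ and~$\ell$,
already for primary invariants of connected genus~0 curves.
We also remove the rank restriction from Tehrani-Zinger's comparison of
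the refined and standard invariants.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
The Gromov-Witten invariants of a symplectic manifold~$X$ relative to a symplectic divisor~$V$,
introduced in \cite{LR,IP,Li}, count pseudo-holomorphic curves with prescribed contacts along~$V$.
The contact points of such curves generally cannot move independently.
On a rational surface, for example, they remain in a fixed linear system on~$V$.
The topological counterpart of this restriction is a lift of the relative evaluation map
to an abelian cover, proposed by Ionel and Parker~\cite{IP} and constructed by Tehrani and Zinger~\cite{TZ}.
The latter deduce that the invariants with relative insertions of high degree vanish
if $V$ admits a suitable fibration over a torus.
In this paper, we prove a vanishing theorem which contains theirs and needs no such assumption.
We then construct nonzero invariants in the first degree outside of the resulting universal range,
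for every number of contact points and every rank of the rim tori module.

\subsection{Relative GW-invariants and rim tori covers}
\label{setup_subs}

\noindent
Let $(X,\omega)$ be a compact symplectic manifold and $V\subset X$ be a compact connected symplectic divisor.
For $A\in H_2(X;\Z)$ and $\bs=(s_1,\ldots,s_\ell)\in\Z_+^\ell$ with $\ell\ge1$ and $\sum s_i=A\cdot V$,
we write $\ov\fM^V_{g,k;\bs}(X,A)$ for the space of relative stable maps of degree~$A$
from connected genus~$g$ curves with $k$~absolute marked points and $\ell$~contact points of orders~$s_i$.
Evaluation at the contact points defines a map
$$\ev_X^V\colon\ov\fM^V_{g,k;\bs}(X,A)\lra V^\ell.$$
A \textsf{relative GW-invariant} is the integral over the virtual class of $\ev_X^{V*}\alpha$
times other natural classes.
We call $\alpha\in H^*(V^\ell;\Q)$ its \textsf{relative insertion}.\\

\noindent
Following~\cite{TZ}, let $H_X^V=\{B\cap V\colon B\in H_3(X;\Z)\}\subset H_1(V;\Z)$. We set
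$$G=H_1(V;\Z)_X\equiv H_1(V;\Z)/H_X^V,\qquad \rho=\rk_\Z G,\qquad n=\dim_\R V.$$
By \cite[Corollary~3.2]{TZ}, $G$ is isomorphic to the \textsf{rim tori module},
the kernel of $H_2(X\!-\!V;\Z)\to H_2(X;\Z)$.
The \textsf{rim tori cover}
$$\pi\colon\wh V_{X;\bs}\lra V^\ell$$
of \cite[Section~6.1]{TZ} is, as a covering space, the principal $G$-bundle with monodromy
\begin{equation}\label{Phi_e}
\Phi_\bs\colon H_1(V^\ell;\Z)\lra G,\qquad
(\gamma_1,\ldots,\gamma_\ell)\longmapsto[s_1\gamma_1+\ldots+s_\ell\gamma_\ell].
\end{equation}
By \cite[Sections~1.1,~6]{TZ}, there is a continuous map
\begin{equation}\label{lift_e}
\wt\ev_X^V\colon\ov\fM^V_{g,k;\bs}(X,A)\lra\wh V_{X;\bs}
\qquad\hbox{with}\quad\pi\circ\wt\ev_X^V=\ev_X^V.
\end{equation}
The \textsf{IP-counts} are the numbers defined with $\wt\ev_X^V$ and
insertions from $H^*(\wh V_{X;\bs};\Q)$ in place of $\ev_X^V$ and~$\alpha$.\\

\noindent
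According to \cite[Theorem~1.1]{TZ}, if $V$ fibers over a torus with a connected fiber~$F$
such that $H_1(F;\Q)=0$, then
\begin{equation}\label{van_e}
\ev_X^{V*}\alpha\cap\big[\ov\fM^V_{g,k;\bs}(X,A)\big]^\vir=0
\qquad\forall~\alpha\in H^r(V^\ell;\Q)
\end{equation}
whenever $r>n\ell-\rho$.
The proof splits off a factor of $\R^\rho$ from the cover.
This conclusion does not hold for all divisors.
If $V\subset\P^2$ is a smooth quartic, then $\rho=6$ and the line through two of its points gives
a nonzero invariant with $\ell=4$ and $r=4>n\ell-\rho$.

\subsection{Main statements}
\label{results_subs}

\noindent
Every character $\chi\in\Hom(G,\C^*)$ determines a rank~1 local system~$\C_\chi$ on~$V$. Define
$$\cV^j=\big\{\chi\in\Hom(G,\C^*)\colon H^j(V;\C_\chi)\neq0\big\},\qquad
c=\inf\big\{j\colon\cV^j~\hbox{is infinite}\big\}.$$
Since $\cV^0=\{1\}$, we always have $1\le c\le\infty$.
By \cite{DF,SYZ}, $c$ is also the lowest degree in which $H_*(\wh V_{X;(1)};\Q)$ is infinite-dimensional.

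\begin{thm}\label{van_thm}
Let $(X,\omega)$ be a compact symplectic manifold and $V\subset X$ be a compact connected symplectic divisor.
If $\ell\in\Z^+$ and $\bs\in\Z_+^\ell$, then
$$H^r\big(\wh V_{X;\bs};\Q\big)=0\qquad\forall~r>n\ell-\min(\rho,c\ell).$$
Thus, \eqref{van_e} holds and all IP-counts vanish in these degrees.
In particular, this is the case whenever
\begin{equation}\label{range_e}
r>n\ell-\min(\rho,\ell).
\end{equation}
\end{thm}

\noindent
The divisors of \cite[Theorem~1.1]{TZ} have $c=\infty$, and so that theorem is a special case;
see Section~\ref{vanpf_subs}.
For any $V$, its conclusion holds as soon as $\ell\ge\rho$.
Proposition~\ref{exact_prp} goes further and computes the top nonzero degree of $H^*(\wh V_{X;\bs};\Q)$ exactly.
Disconnected divisors are treated in Remark~\ref{disc_rmk}.\\

\noindent
The two terms of the minimum in~\eqref{range_e} have a classical meaning.
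If $V$ is a curve of genus~$h$ in a rational surface, then $\rho=2h$ and
\eqref{range_e} bounds the complex dimension of a linear system of degree~$\ell$ on~$V$
by $\max(\ell-h,\ell/2)$.
These are the bounds of the Riemann-Roch and Clifford theorems.
The next statement shows that both are attained by GW-invariants, including for odd $\rho$ and~$\ell$.

\begin{thm}\label{sharp_thm}
For all $\rho\in\Z^{\ge0}$ and $\ell\in\Z^+$, there exist a compact symplectic manifold $(X,\omega)$,
a compact connected symplectic divisor $V\subset X$ with $\rk_\Z H_1(V;\Z)_X=\rho$, and classes
$$A\in H_2(X;\Z),\qquad\mu_1,\ldots,\mu_k\in H^3(X;\Z),\qquad
\alpha\in H^{n\ell-\min(\rho,\ell)}(V^\ell;\Z)$$
such that, with $\bs=(1,\ldots,1)\in\Z_+^\ell$,
$$\big\langle\ev_1^*\mu_1\cdots\ev_k^*\mu_k\cdot\ev_X^{V*}\alpha,
\big[\ov\fM^V_{0,k;\bs}(X,A)\big]^\vir\big\rangle=\pm1.$$
\end{thm}

\noindent
Thus, \eqref{range_e} is the largest vanishing range for which the number of vanishing degrees depends
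only on $\rho$ and~$\ell$.
In particular, the range of \cite[Theorem~1.1]{TZ} is valid for all connected divisors with a given~$\rho$
if and only if $\ell\ge\rho$.
We make no claim of optimality for the GW-invariants of a fixed divisor or in a fixed dimension.\\

\noindent
The cover can also be described in further degrees.
For $\beta\in\Hom(G,\C)\subset H^1(V;\C)$, let
$$\beta_\bs=\beta\circ\Phi_\bs\in H^1(V^\ell;\C).$$
Choose a basis $\beta_1,\ldots,\beta_\rho$ for $\Hom(G,\Z)$ and set
$\Theta_\bs=(\beta_1)_\bs\cdots(\beta_\rho)_\bs\in H^\rho(V^\ell;\Q)$.
This class is dual to a fiber of the Abel-Jacobi map $V^\ell\to(S^1)^\rho$ defined by the classes~$(\beta_a)_\bs$.
As in~\cite{TZ}, $\Flux(V)_X\subset G$ is the subgroup formed by the orbits of points
under loops of homeomorphisms of~$V$.

\begin{thm}\label{str_thm}
Let $X$, $V$, and $\bs$ be as in Theorem~\ref{van_thm}.
Suppose that $r>(n-1)\ell$ or that $\Flux(V)_X$ has finite index in~$G$. Then the homomorphism
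$$\pi^*\colon H^r(V^\ell;\Q)\lra H^r\big(\wh V_{X;\bs};\Q\big)$$
has image $H^r(\wh V_{X;\bs};\Q)^G$ and kernel $\{\alpha\colon\alpha\,\Theta_\bs=0\}$.
In particular, the relative GW-invariants with an insertion~$\alpha$ of such a degree
depend on~$\alpha$ only through~$\alpha\,\Theta_\bs$.
\end{thm}

\begin{crl}\label{flux_crl}
Suppose $\Flux(V)_X=G$ and $\gcd(\bs)G=G$.
Then $\pi^*$ is onto in all degrees, and so every IP-count with contacts~$\bs$ is
a standard relative GW-invariant.
\end{crl}

\noindent
This is the second conclusion of \cite[Theorem~1.2]{TZ}, without the assumption $\rho\le1$ made there.

\subsection{Outline of the paper}
\label{outline_subs}

\noindent
Theorems~\ref{van_thm} and~\ref{str_thm} are proved in Section~\ref{cov_sec}.
We apply the K\"unneth formula one character at a time and assemble the results by commutative algebra.
The algebraic tools are not new.
Statements like Lemma~\ref{depth_lmm} are standard in generic vanishing theory~\cite{BSS,LMW},
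Lemma~\ref{linear_lmm} is an instance of the Bernstein-Gelfand-Gelfand correspondence~\cite{EFS},
and the filtration used in Section~\ref{strpf_subs} is studied in~\cite{PS}.
The flux case of Theorem~\ref{str_thm} is closely related to Gottlieb's splitting theorem~\cite{Go}.
Other consequences of the rim tori covers appear in~\cite{TZ2},
and an algebraic form of the Abel-Jacobi constraint for $\P^1$-bundles is used in~\cite{BC}.\\

\noindent
Sections~\ref{abs_sec} and~\ref{ex_sec} are devoted to Theorem~\ref{sharp_thm}.
In Section~\ref{abs_sec}, we turn a contact point constrained to a loop in the divisor into
an absolute marked point by blowing up, as in~\cite{Mc}, a symplectic torus which winds around this loop.
This lowers both $\ell$ and $\rho$ by~1 and gives access to their odd values.
In Section~\ref{ex_sec}, we construct the two families of examples to which this operation is applied.\\

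\noindent
As in~\cite{TZ}, we take the construction of the relative virtual class as given.
No property of it is used in Section~\ref{cov_sec}.
For Theorem~\ref{sharp_thm}, we need only the following one:
if the relative stable maps meeting the constraints are finitely many regular maps
from smooth domains, without automorphisms and cut out transversely,
then the invariant is their signed number.

\section{Homology of the rim tori covers}
\label{cov_sec}

\noindent
After two algebraic lemmas in Section~\ref{alg_subs},
we determine the top homology degree of the covers in Section~\ref{vanpf_subs}
and compare their cohomology with that of~$V^\ell$ in Section~\ref{strpf_subs}.

\subsection{Algebraic preliminaries}
\label{alg_subs}

\noindent
Let $R$ be a finitely generated regular $\C$-algebra and $\cC$ be a bounded cochain complex of
finitely generated free $R$-modules.
Denote by $\cV^j(\cC)$ the closed set of primes $\fp\subset R$ with
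$H^j(\cC\otimes k(\fp))\neq0$, where $k(\fp)$ is the residue field.
Each localization $\cC_\fp$ is the direct sum of a split exact complex and
a \textsf{minimal complex}~$\cF$, i.e.~a free complex whose differential vanishes modulo~$\fp$.
Thus, $\cF^j\neq0$ if and only if $\fp\in\cV^j(\cC)$.
We set $\codim\emptyset=\infty$.

\begin{lmm}\label{depth_lmm}
With $R$ and $\cC$ as above,
$$\inf\big\{j\colon H^j(\cC)\neq0\big\}=\inf_j\big(j+\codim\cV^j(\cC)\big).$$
\end{lmm}

\begin{proof}
Let $\fp$ be a prime with $\cF\neq0$. The top cohomology of $\cF$ is nonzero by Nakayama's Lemma.
Let $a$ and $b$ be the lowest degrees with $\cF^a\neq0$ and $H^b(\cF)\neq0$, respectively.
Then $\cF^a\to\ldots\to\cF^b$ is a minimal free resolution of the module $N=\cF^b/d\cF^{b-1}$,
which contains~$H^b(\cF)$.
By the Auslander-Buchsbaum formula \cite[Theorem~19.9]{Ei},
$$b-a=\textnormal{ht}\,\fp-\textnormal{depth}\,N.$$
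If $\fp$ is a prime of the smallest height in $\cV^j(\cC)$, then $a\le j$ and so $b\le j+\codim\cV^j(\cC)$.
This gives one inequality.
If $\fp$ is an associated prime of the lowest nonzero cohomology module of~$\cC$, then $b$ is the degree of
this module and $\textnormal{depth}\,N=0$.
Thus, $b\ge a+\codim\cV^a(\cC)$, which gives the other.
\end{proof}

\noindent
Let $K$ be a complex vector space with a basis $\beta_1,\ldots,\beta_\rho$, where $\rho\ge1$,
and $M$ be a finite-dimensional graded module over the exterior algebra~$\Lambda^*K$.
With $\cS=\C[t_1,\ldots,t_\rho]$, define a complex~$\cK$ by
$$\cK^j=M^j\otimes\cS,\qquad d=\sum_{a=1}^\rho\beta_a\otimes t_a.$$

\begin{lmm}\label{linear_lmm}
Suppose the complex $(M,\beta\cdot)$ is exact in all degrees up to and including~$j$ for every nonzero $\beta\in K$.
Then every homogeneous cocycle in $\cK^j$ of positive polynomial degree is a coboundary, and
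$$\big\{x\in M^j\colon Kx=0\big\}=\beta_1\cdots\beta_\rho\,M^{j-\rho}.$$
\end{lmm}

\begin{proof}
The fiber of $\cK$ at a point $\beta\in K$ is $(M,\beta\cdot)$.
The minimal complex of $\cK$ at each $\beta\neq0$ therefore starts above degree~$j$.
Thus, $\cK$ becomes exact in degrees up to~$j$ after inverting any nonempty set of the variables.
Let $\check\cC$ be the complex
$$\cS\lra\bigoplus_a\cS[t_a^{-1}]\lra\ldots\lra\cS[(t_1\cdots t_\rho)^{-1}]$$
in degrees $0,\ldots,\rho$.
The kernel of the projection $\check\cC\otimes_\cS\cK\to\cK$ is then exact in degrees up to~$j+1$.
The only cohomology of $\check\cC$ is
$\cS^-=(t_1\cdots t_\rho)^{-1}\C[t_1^{-1},\ldots,t_\rho^{-1}]$, in degree~$\rho$.
We thus obtain a surjection
\begin{equation}\label{loc_e}
H^{j-\rho}(M\otimes\cS^-)\cong H^j\big(\check\cC\otimes_\cS\cK\big)\lra H^j(\cK).
\end{equation}

Give $x\otimes p$ the weight $\deg p-\deg x$. All maps above preserve the weight.
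The weights in $M^{j-\rho}\otimes\cS^-$ are at most~$-j$, while those in $\cK^j$ are at least~$-j$.
Thus, $H^j(\cK)$ has pure weight~$-j$.
This is the first claim, and it identifies $H^j(\cK)$ with $\{x\in M^j\colon Kx=0\}$.
Furthermore, every element of this space is the image $\theta(x)$ of $x\otimes(t_1\cdots t_\rho)^{-1}$
for some $x\in M^{j-\rho}$.

The map $\theta\colon M^{j-\rho}\to M^j$ is defined by~\eqref{loc_e} for every graded module and is natural.
Applying naturality to the homomorphism from a shifted copy of $\Lambda^*K$ to~$M$ that sends $1$ to~$x$,
we find that $\theta(x)$ is a multiple of $\beta_1\cdots\beta_\rho x$.
This gives one inclusion in the second claim; the other is clear.
\end{proof}

\subsection{Proof of Theorem~\ref{van_thm}}
\label{vanpf_subs}

\noindent
The group ring $R=\C[G]$ is regular, and its maximal ideals form the $\rho$-dimensional
group $\Hom(G,\C^*)$.
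We view $R$ as a local system on $V^\ell$ via~\eqref{Phi_e} and denote by~$\cC$
the cellular cochain complex of~$V^\ell$ with these coefficients.
By Poincar\'e duality,
\begin{equation}\label{PD_e}
H_r\big(\wh V_{X;\bs};\C\big)=H_r(V^\ell;R)\cong H^{n\ell-r}(\cC).
\end{equation}
Under this identification, $\pi_*$ corresponds to the map $H^*(\cC)\to H^*(V^\ell;\C)$
induced by the augmentation $R\to\C$.

\begin{prp}\label{exact_prp}
The largest $r$ with $H^r(\wh V_{X;\bs};\Q)\neq0$ is $n\ell-\delta_\bs$, where
\begin{equation}\label{delta_e}
\delta_\bs=\min_{j_1,\ldots,j_\ell\ge0}\Big(j_1+\ldots+j_\ell+
\codim\big\{\chi\in\Hom(G,\C^*)\colon\chi^{s_i}\in\cV^{j_i}~\forall\,i\big\}\Big).
\end{equation}
\end{prp}

\begin{proof}
The fiber of $\cC$ at a character~$\chi$ computes the cohomology of $V^\ell$ with coefficients in
the exterior product of the local systems~$\C_{\chi^{s_i}}$. By the K\"unneth formula,
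$$H^j\big(\cC\otimes k(\chi)\big)=\bigoplus_{j_1+\ldots+j_\ell=j}~
\bigotimes_{i=1}^\ell H^{j_i}\big(V;\C_{\chi^{s_i}}\big).$$
Thus, $\cV^j(\cC)$ is the union of the sets in~\eqref{delta_e} with $\sum j_i=j$.
The claim follows from Lemma~\ref{depth_lmm}, \eqref{PD_e}, and the Universal Coefficient Theorem.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{van_thm}}}]
If $j_i\ge c$ for all~$i$, the corresponding term in~\eqref{delta_e} is at least~$c\ell$.
If $j_i<c$ for some~$i$, then $\cV^{j_i}$ is finite.
Since the map $\chi\mapsto\chi^{s_i}$ has finite fibers, the set in~\eqref{delta_e} is then finite
and has codimension at least~$\rho$.
Thus, $\delta_\bs\ge\min(\rho,c\ell)$.
By~\eqref{lift_e}, $\ev_X^{V*}\alpha=0$ whenever $\pi^*\alpha=0$, which gives~\eqref{van_e}.
\end{proof}

\noindent
Suppose $V$ fibers over $(S^1)^m$ with a connected fiber~$F$ such that $H_1(F;\Z)$ is finite.
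The maximal abelian cover of~$V$ is then a finite cover of the pullback of this fibration to~$\R^m$,
and so has finite-dimensional homology.
By Poincar\'e duality, the cochain complex of~$V$ with coefficients in $\C[H_1(V;\Z)]$
has finite-dimensional cohomology.
It is therefore split exact at all but finitely many characters.
Thus, $c=\infty$ in the setting of \cite[Theorem~1.1]{TZ}.

\begin{rmk}\label{disc_rmk}
Suppose $V$ is disconnected and the $i$-th contact point lies on the component~$V_{(i)}$.
The cover of \cite[Section~6.1]{TZ} is again the principal $G$-bundle defined by~\eqref{Phi_e}.
Proposition~\ref{exact_prp} holds with the same proof, with $\cV^{j_i}$ defined using~$V_{(i)}$.
Let $I\subset\{1,\ldots,\ell\}$ and $\gamma_i\subset V_{(i)}$, $i\in I$, be loops
which are linearly independent in $G\otimes\Q$.
Each $i\in I$ either adds at least~1 to $\sum j_i$ or imposes the equation $\chi(\gamma_i)^{s_i}=1$,
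and these equations are independent.
Thus, all relative GW-invariants and IP-counts vanish in degrees $r>n\ell-|I|$.
\end{rmk}

\subsection{Proof of Theorem~\ref{str_thm}}
\label{strpf_subs}

\noindent
If $\rho=0$, the cover is finite, $\Theta_\bs=1$, and the claims follow by averaging.
Suppose $\rho\ge1$. It suffices to work with complex coefficients. Let
$$j=n\ell-r,\qquad K=\Hom(G,\C),\qquad M=H^*(V^\ell;\C),$$
with $\beta\in K$ acting on $M$ by multiplication by~$\beta_\bs$.\\

\noindent
We first verify the assumption of Lemma~\ref{linear_lmm}. Let $\beta\neq0$.
The complex $(M,\beta_\bs\cdot)$ is the tensor product of the $\ell$ complexes $(H^*(V;\C),s_i\beta\cdot)$,
none of which has cohomology in degree~0.
It is thus exact in degrees less than~$\ell$. This suffices if $r>(n-1)\ell$.
If $\Flux(V)_X$ has finite index, there is a map $\Psi\colon S^1\times V\to V$ which is the identity on $1\times V$
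and whose orbits~$\gamma$ satisfy $\beta(\gamma)\neq0$.
Write $\Psi^*x=1\otimes x+u\otimes\partial x$, where $u$ generates $H^1(S^1;\Z)$.
Since $\Psi^*$ is multiplicative,
$$\partial(\beta x)+\beta\,\partial x=\beta(\gamma)\,x.$$
Thus, $(H^*(V;\C),\beta\cdot)$ is exact, and so $(M,\beta_\bs\cdot)$ is exact in all degrees.\\

\noindent
Let $\fm\subset R$ be the augmentation ideal and $\cF$ be the minimal complex of~$\cC_\fm$,
so that $\cF/\fm\cF=M$.
The associated graded ring of $R_\fm$ is~$\cS$, where $t_1,\ldots,t_\rho$ is the basis for
$\fm/\fm^2=G\otimes\C$ dual to $\beta_1,\ldots,\beta_\rho$.
The linear part of the differential of~$\cF$ is the connecting homomorphism for the sequence of local systems
$$0\lra\fm/\fm^2\lra R/\fm^2\lra\C\lra0.$$
Up to sign, it is the cup product with the extension class $\sum_a(\beta_a)_\bs\otimes t_a$; compare~\cite{PS}.
The leading term of a cocycle in $\fm^p\cF^j$ is therefore a cocycle in~$\cK^j$ of polynomial degree~$p$.

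By Lemma~\ref{linear_lmm}, the reduction modulo~$\fm$ of every cocycle in $\cF^j$ lies in $\Theta_\bs M^{j-\rho}$,
and every cocycle in $\fm^p\cF^j$ with $p\ge1$ is cohomologous to one in~$\fm^{p+1}\cF^j$.
By Krull's Intersection Theorem for $\cF^j/d\cF^{j-1}$, every cocycle in $\fm\cF^j$ is thus a coboundary.
We conclude that the map
$$H^j(\cC)\lra M^j$$
has image in $\Theta_\bs M^{j-\rho}$ and becomes injective after localization at~$\fm$.
Its kernel is then $\fm H^j(\cC)$.\\

\noindent
By~\eqref{PD_e}, $\pi_*$ is thus injective on the $G$-coinvariants of $H_r(\wh V_{X;\bs};\C)$.
Dually, $\pi^*$ is onto the $G$-invariants of $H^r(\wh V_{X;\bs};\C)$.
The statement about the image shows that $\pi^*\alpha=0$ if $\alpha\,\Theta_\bs=0$.
For the converse, let $Z$ be a regular fiber of a smooth map $V^\ell\to(S^1)^\rho$
inducing the classes~$(\beta_a)_\bs$.
The monodromy of~$\pi$ over~$Z$ lies in the torsion of~$G$, and so a finite cover of~$Z$
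lifts to~$\wh V_{X;\bs}$.
If $\pi^*\alpha=0$, then $\alpha|_Z=0$ and so $\alpha\,\Theta_\bs=0$. \qed

\begin{proof}[{\bf\emph{Proof of Corollary~\ref{flux_crl}}}]
Under these assumptions, $\wh V_{X;\bs}$ is connected and $G$ acts trivially on its cohomology;
see \cite[Corollary~5.5(2)]{TZ}. The claim now follows from Theorem~\ref{str_thm} and~\eqref{lift_e}.
\end{proof}

\section{Absorbing contact points}
\label{abs_sec}

\noindent
Section~\ref{prob_subs} introduces a class of genus~0 counting problems in which
every contact point is constrained to a point or a circle.
In Section~\ref{blow_subs}, we convert such a problem into a relative GW-invariant with fewer contact points.

\subsection{Contact problems}
\label{prob_subs}

\noindent
A \textsf{contact problem} consists of
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item a compact connected symplectic manifold $P$ with $H_1(P;\Q)=H_3(P;\Q)=0$;
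\item a compact connected divisor $W\subset P$ whose normal bundle has degree~0 on every sphere in~$W$;
\item a tame almost complex structure $J$ on $P$ which is integrable near~$W$ and preserves~$TW$;
\item a class $A\in H_2(P;\Z)$ with $d\equiv A\cdot W>0$;
\item submanifolds $Z_1,\ldots,Z_d\subset W$, each of which is a point or an oriented circle.
\end{enumerate}
We require each of the circles $Z_i$ to have a neighborhood in~$P$ biholomorphic to
\begin{equation}\label{chart_e}
\cA\times B\times\D,\qquad\hbox{where}\quad\cA=\big\{\zeta\in\C/\Z\colon|\textnormal{Im}\,\zeta|<\epsilon\big\},
\end{equation}
$B$ is a ball (possibly a point), and $\D$ is a disk,
so that $W$ corresponds to $\cA\times B\times0$ and $Z_i$ to $\R/\Z\times0\times0$.\\

\noindent
Let $\Gamma=Z_1\cup\ldots\cup Z_d$.
We call a map $u$ into~$P$ \textsf{$\Gamma$-supported} if every connected component of $u^{-1}(W)$
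meets~$u^{-1}(\Gamma)$.
A \textsf{solution} of the contact problem is a $\Gamma$-supported stable $J$-holomorphic map
$$[u,z_1,\ldots,z_d]\in\ov\fM_{0,d}(P,A)\qquad\hbox{with}\quad u(z_i)\in Z_i\quad\forall\,i.$$
The problem is \textsf{regular} if it has finitely many solutions and each of them has a smooth domain,
is a regular point of the moduli space, and is a transverse point of $\ev^{-1}(Z_1\times\ldots\times Z_d)$.
We then denote the signed number of solutions by~$\fn$.
Since $A\cdot W=d$, each solution of a regular problem meets~$W$ only at the marked points
and does so transversely.

\begin{lmm}\label{closed_lmm}
Let $W$ be a compact divisor in a compact symplectic manifold~$P$ with normal bundle of degree~0 on spheres,
$\Gamma\subset W$ be closed, and $J_N\to J$ be tame almost complex structures preserving~$TW$.
If $A\cdot W>0$, a Gromov limit~$u$ of $\Gamma$-supported genus~0 degree~$A$ $J_N$-holomorphic
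stable maps~$u_N$ is $\Gamma$-supported.
\end{lmm}

\begin{proof}
Let $\Lambda$ be a component of $u^{-1}(W)$. It is not the entire domain, since $A\cdot W>0$.
Let $U$ be a small compact neighborhood of~$\Lambda$ bounded by circles mapped outside of~$W$.
The intersection number of $u|_U$ with~$W$ is positive:
the spheres mapped into~$W$ contribute~0, while the remaining branches contribute positively.
If $u(\Lambda)$ misses~$\Gamma$, then so does~$u(U)$.
For large~$N$, the corresponding part of the domain of~$u_N$ has the same intersection number,
has boundary mapped outside of~$W$, and has image disjoint from~$\Gamma$.
It then contains a component of $u_N^{-1}(W)$ disjoint from $u_N^{-1}(\Gamma)$, contrary to the assumption.
\end{proof}

\subsection{Blowups along tori}
\label{blow_subs}

\begin{prp}\label{abs_prp}
Consider a regular contact problem with $d\ge5$.
Suppose $0\le k\le k'\le d$, $k<d$, and $Z_1,\ldots,Z_{k'}$ are circles
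which are linearly independent in $H_1(W;\Q)$. Let $\ell=d-k$.
Then there exist a compact symplectic manifold~$X$ and a compact connected symplectic divisor $V\subset X$ with
$$\rk_\Z H_1(V;\Z)_X=b_1(W)-k'$$
for which $\pm\fn$ is a genus~0 relative GW-invariant with $k$ absolute insertions from $H^3(X;\Z)$,
$\ell$~contacts of order~1, and a relative insertion of degree
$$(\dim_\R V)\,\ell-\sum_{i>k}\dim Z_i.$$
\end{prp}

\begin{proof}
(1) \emph{The pair $(X,V)$.}
Let $m=d-2\ge3$ and $Y=\P^m$. Fix points $y_1,\ldots,y_d\in Y$ in general linear position.
For each $a\le k'$, choose a plane which contains $y_a$ if $a\le k$ and contains none of the points~$y_i$ otherwise;
in the first case, it should contain no other~$y_i$.
Let $B_i$ be a closed ball around~$y_i$, so small that it misses the planes not containing~$y_i$ and
every tuple in $\mathbf B\equiv B_1\times\ldots\times B_d$ is in general linear position.

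Choose a smooth cubic $E_a$ in the $a$-th plane and a smooth map $p_a\colon E_a\to\R/\Z$
which restricts to a diffeomorphism on some embedded circle $\eta_a\subset E_a$.
The circle $\eta_a$ misses a line in this plane.
After applying an affine map of the complement of this line, we can assume that
$\eta_a$ lies in the interior of~$B_a$ for $a\le k$.
Since $m\ge3$, small generic projective transformations make the cubics pairwise disjoint.
We still have $E_a\cap B_i=\emptyset$ unless $i=a\le k$.

Extend $p_a$ over a neighborhood of $E_a$ and choose 1-forms $\lambda_a$ on~$Y$
with disjoint supports so that $\lambda_a=dp_a$ near~$E_a$.
Let $\xi_a$ be the vector field $\partial/\partial(\textnormal{Re}\,\zeta)$ on the chart~\eqref{chart_e} for~$Z_a$
multiplied by a cutoff function which is~1 near~$Z_a$ and is independent of the $\D$-coordinate near~$W$.
For $N\in\Z^+$, define an automorphism of $T(P\times Y)$ and an almost complex structure on $P\times Y$ by
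$$T_N(v,w)=\Big(v+\frac1N\sum_{a=1}^{k'}\lambda_a(w)\xi_a,\,w\Big),\qquad
J_N=T_N\circ(J\oplus J_Y)\circ T_N^{-1}.$$
These structures converge smoothly to $J_\infty\equiv J\oplus J_Y$ and so are tame for large~$N$.
Near each point of $W\times Y$, $J_N$ is the product of an almost complex structure on $W\times Y$
and the standard one on a disk.
In particular, it satisfies the compatibility condition of~\cite{IP} along $W\times Y$.
Near $Z_a\times E_a$, replacing $\zeta$ by $\zeta-p_a/N$ turns $J_\infty$-holomorphic local coordinates into
$J_N$-holomorphic ones.
Thus, $J_N$ is integrable there, and for any $\tau_a\in\R/\Z$ the torus
$$D_a=\big\{(\theta,y)\in Z_a\times E_a\colon N\theta-p_a(y)=\tau_a\big\}\subset W\times Y$$
is a complex curve. Let $\wt\eta_a\subset D_a$ be the preimage of~$\eta_a$.
The numbers $N$ and $\tau_a$ are fixed in step~(2).

Let $\varpi\colon X\to P\times Y$ be the complex blowup along $D\equiv D_1\cup\ldots\cup D_{k'}$,
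with exceptional divisors~$\cE_a$, and $V$ be the proper transform of $W\times Y$.
The lift of $J_N$ to~$X$ is tamed by the sum of the pullback of the symplectic form and a small multiple
of a closed 2-form positive on the fibers of~$\varpi$.
Thus, $V$ is a connected symplectic divisor.
It is the blowup of $W\times Y$ along~$D$, and so $H_1(V;\Q)=H_1(W;\Q)$.
Since $H_3(P\times Y;\Q)=0$, the space $H_3(X;\Q)$ is spanned by $\P^1$-subbundles of the~$\cE_a$ over loops in~$D_a$.
Since $V\cap\cE_a$ is a bundle of hyperplanes, a generic such cycle meets~$V$ in a lift of the loop.
The loops in $D_a$ span the line $\Q[Z_a]$ in $H_1(W;\Q)$.
Thus, $H_1(V;\Z)_X$ has rank $b_1(W)-k'$.\\

\noindent
(2) \emph{Curves in $P\times Y$.}
Let $L\in H_2(Y;\Z)$ be the line class.
For $N\le\infty$, denote by $\cT_N$ the space of $(\Gamma\times Y)$-supported genus~0
$J_N$-holomorphic stable maps of degree $A+mL$ which send $z_i$ to $Z_i\times B_i$ for $i=1,\ldots,d$.

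An element of $\cT_\infty$ projects to a solution of the contact problem.
Its domain is thus a sphere with trees attached,
each of which has positive degree in~$Y$ and carries at most one marked point.
If the principal sphere had degree $m'<m$ in~$Y$, it would carry at least $m'+2$ marked points.
Their images are in general linear position, while a curve of degree~$m'$ spans at most a~$\P^{m'}$.
Thus, there are no trees.
Given distinct points $z_1,\ldots,z_{m+2}\in\P^1$ and a tuple in~$\mathbf B$,
exactly one degree~$m$ map $v\colon\P^1\to Y$ sends the former to the latter.
It is a rational normal curve, and $v^*TY(-\sum z_i)\cong\cO(-1)^m$ has no cohomology.

It follows that $\cT_\infty$ consists of regular maps from smooth domains, is cut out transversely, and
is a union of copies of~$\mathbf B$ indexed by the solutions.
Each copy is identified with $\mathbf B$ by the $Y$-components of the evaluation maps,
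and its orientation is given by the sign of the solution, up to a common sign.
By Gromov's Compactness Theorem, Lemma~\ref{closed_lmm}, and the Implicit Function Theorem,
the same description applies to $\cT_N$ for large~$N$. Fix such an~$N$.

On each copy of $\mathbf B$, the $Z_a$-component of the $a$-th evaluation map is a smooth map
$\theta_a\colon\mathbf B\to\R/\Z$. It is null-homotopic because $\mathbf B$ is contractible.
The elements of this copy which satisfy
\begin{equation}\label{down_e}
u(z_a)\in\wt\eta_a\quad\forall\,a\le k,\qquad u(z_i)\in Z_i\times y_i\quad\forall\,i>k
\end{equation}
form the preimage of $(\tau_1,\ldots,\tau_k)$ under the map
$$\eta_1\times\ldots\times\eta_k\times(y_{k+1},\ldots,y_d)\lra(\R/\Z)^k,\qquad
\mathbf y'\longmapsto\big(N\theta_a(\mathbf y')-p_a(y_a')\big)_{a\le k}.$$
This map has degree $(-1)^k$ for every copy.
Choose $(\tau_1,\ldots,\tau_k)$ to be a common regular value; the remaining $\tau_a$ are arbitrary.
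The conditions~\eqref{down_e} then cut out transversely a finite subset $\cT\subset\cT_N$
of signed cardinality~$\pm\fn$.\\

\noindent
(3) \emph{Curves in $(X,V)$.}
Let $\wt A\in H_2(X;\Z)$ be the class with $\varpi_*\wt A=A+mL$ such that $\wt A\cdot\cE_a$ is~1 for $a\le k$
and~0 for $a>k$. Then $\wt A\cdot V=\ell$.
We count the elements of $\ov\fM^V_{0,k;(1,\ldots,1)}(X,\wt A)$ which send
the absolute points $z_1,\ldots,z_k$ to the codimension~3 submanifolds $\varpi^{-1}(\wt\eta_a)$ of~$X$
and the contact points $z_{k+1},\ldots,z_d$ to the submanifolds $Z_i\times y_i$ of~$V$.
The dual insertions have the degrees stated in the proposition.

Let $u$ be the projection to $P\times Y$ of such an element and $\Lambda$ be a component of $u^{-1}(W\times Y)$.
If $u(\Lambda)$ meets~$D$, then it meets $\Gamma\times Y$.
Otherwise, $\varpi$ is an isomorphism over a neighborhood of~$u(\Lambda)$.
The matching conditions for relative stable maps then imply that the number of contact points on~$\Lambda$
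is the local intersection number appearing in the proof of Lemma~\ref{closed_lmm}.
This number is positive, and so $u(\Lambda)$ again meets $\Gamma\times Y$.
Thus, the stabilization of $u$ lies in~$\cT$.

Conversely, an element $u\in\cT$ meets $W\times Y$ transversely and only at the marked points.
By the choice of the cubics, it meets $D$ only at $z_1,\ldots,z_k$.
Its proper transform $\wt u$ therefore has degree~$\wt A$,
meets~$V$ transversely at $z_{k+1},\ldots,z_d$ and nowhere else, and satisfies the constraints.
Any other relative map over~$u$ would be obtained from $\wt u$ by attaching trees of degree~0 in~$X$
with at most one marked point each, and would not be stable.

It remains to compare the linearizations.
Since $J_N$ is integrable near~$D$, the differential $d\varpi$ identifies the holomorphic sections of $\wt u^*TX$
near~$z_a$ with those of $u^*T(P\times Y)$ whose value at~$z_a$ lies in $TD_a+\textnormal{Im}\,du$.
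The linearized problems for maps with $\wt u(z_a)\in\cE_a$ and for maps with $u(z_a)\in D_a$
thus have the same kernel and index, compatibly with the evaluation maps.
This remains true along the linear homotopy of the linearized Cauchy-Riemann operator to its $\C$-linear part,
which is constant near the points~$z_a$.
At the end of this homotopy, the identification is $\C$-linear, and so it preserves orientations.
Thus, each $\wt u$ is regular, is cut out transversely, and has the sign of~$u$ up to a common sign.
The invariant is therefore~$\pm\fn$.
\end{proof}

\section{Nonvanishing results}
\label{ex_sec}

\noindent
We construct two families of regular contact problems from a hyperelliptic curve.
The first, in Section~\ref{RR_subs}, corresponds to the Riemann-Roch bound;
the second, in Section~\ref{Cl_subs}, corresponds to the Clifford bound.
Theorem~\ref{sharp_thm} is deduced in Section~\ref{sharppf_subs}.\\

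\noindent
Fix $h\ge1$. Let $S\to\P^1$ be the fiberwise compactification of $\cO(h+1)$,
with base coordinate~$x$ and fiber coordinate~$y$.
Denote by $F$ the fiber class and by $\sigma=\{y=\infty\}$ the section of square $-h-1$.
The curve
$$C=\Big\{y^2=f(x)\Big\}\subset S,\qquad\hbox{where}\quad f(x)=\prod_{i=1}^{2h+2}(x-i),$$
is smooth of genus~$h$ and is disjoint from~$\sigma$.
For $i=1,\ldots,2h$, let $O_i\subset\C$ be the circle of radius $3/4$ around $i+1/2$.
It encloses two branch points and so lifts to a circle $\gamma_i\subset C$.
Only consecutive circles $O_i$ and $O_{i+1}$ meet, and they cross transversely at two points.
Over one of these \textsf{crossings}, $\gamma_i$ and $\gamma_{i+1}$ lie on the same sheet of~$C$;
over the other, they lie on opposite sheets.
The circles $\gamma_1,\ldots,\gamma_{2h}$ form a basis for $H_1(C;\Z)$.
A normalized logarithm of $x-i-1/2$ and the function $y-\sqrt{f(x)}$
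give a chart~\eqref{chart_e} around~$\gamma_i$.

\subsection{Nonspecial linear systems}
\label{RR_subs}

\begin{lmm}\label{RR_lmm}
For every $d\ge2h$, there is a regular contact problem with $\fn=\pm1$ such that
$W\cong C$, $Z_i=\gamma_i$ for $i\le2h$, and $Z_i$ is a point for $2h<i\le d$.
\end{lmm}

\begin{proof}
Choose the points $Z_{2h+1},\ldots,Z_d\in C$ with distinct $x$-coordinates outside of the circles~$O_i$.
Let $A_0=\sigma+bF$ with $2b-d\ge h$.
Let $P$ be the blowup of $S$ at $2b-d$ generic points of~$C$,
$W$ be the proper transform of~$C$, and $A$ be $A_0$ minus the sum of the exceptional classes.
The blown up points have distinct $x$-coordinates outside of~$x(\Gamma)$,
and $\cL\equiv\cO(A)|_W$ is a generic point of $\Pic^d(C)$.
The line bundle $\cO(A-W)$ is the pullback of $\cO(A_0-C)$,
which has degree~$-1$ on the fibers and thus has no cohomology.
Restriction is therefore an isomorphism $|A|\to|\cL|$.

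The image cycle of a solution is a member of~$|A|$.
Its divisor on~$W$ is supported on~$\Gamma$ and meets every~$Z_i$.
The degree~$d$ divisors with these two properties that contain a point over a crossing
form a set of real dimension at most $2h-1$, and so none of them lies in~$|\cL|$.
The divisor of a solution is thus $v_1+\ldots+v_d$, where the points $v_i\in Z_i$ have distinct $x$-coordinates.

A singular member of $|A_0|$ contains a fiber, and so its divisor on $C$
has degree at least~2 over some value of~$x$.
Thus, every divisor $v_1+\ldots+v_d\in|\cL|$ with $v_i\in Z_i$ is cut out by a smooth rational curve in~$|A|$.
It follows that the solutions are embeddings and correspond to the preimages of~$\cL$ under the map
$$Z_1\times\ldots\times Z_d\lra\Pic^d(C),\qquad(v_1,\ldots,v_d)\longmapsto\cO(v_1+\ldots+v_d).$$
This map between $2h$-tori induces an isomorphism on~$H_1$ and so has degree~$\pm1$.
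Since $\cL$ is generic, it is a regular value.

The solutions are regular because $A^2=d-h-1\ge0$.
Near each of them, evaluation identifies the space of maps with all marked points on~$W$
with the fiber over $\cL$ of the holomorphic map $C^d\to\Pic^d(C)$.
The latter is a submersion at tuples of $d\ge2h$ distinct points.
Thus, the solutions are cut out transversely, and their signs are the local degrees, up to a common sign.
\end{proof}

\subsection{Multiples of the hyperelliptic pencil}
\label{Cl_subs}

\noindent
The divisors on $C$ attaining the Clifford bound are cut out by unions of fibers of~$S$, which are disconnected.
The section $\sigma$ connects them without meeting~$C$, but it is obstructed.
We remove this obstruction by passing to a threefold and blowing up a copy of~$\sigma$.

\begin{lmm}\label{Cl_lmm}
If $1\le q\le h$, there is a regular contact problem with $\fn=\pm1$ such that
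$b_1(W)=2h$, $d=2q$, and $Z_1,\ldots,Z_d$ are circles which are linearly independent in $H_1(W;\Q)$.
\end{lmm}

\begin{proof}
(1) \emph{The problem.}
Let $S'\to\P^1$ be the fiberwise compactification of $\cO(h-q-2)$, with fiber coordinate~$w$. Define
$$Q=S\times_{\P^1}S',\qquad W=C\times_{\P^1}S',\qquad\sigma_0=\{y=\infty,\,w=0\},\qquad
Z_i=\gamma_i\times\{w_i\},$$
where $w_1,\ldots,w_{2q}\in\C^*$ are distinct.
The circles $Z_i$ are pairwise disjoint and linearly independent in $H_1(W;\Q)=H_1(C;\Q)$.
They have charts~\eqref{chart_e} with $w-w_i$ as the coordinate on~$B$.
The normal bundle of $W$ is pulled back from~$C$, and so it has degree~0 on spheres.

Call an almost complex structure on $Q$ \textsf{fibered} if it is standard on the fibers of $Q\to\P^1$
and makes this projection holomorphic.
Such structures form an affine space.
Each is tamed by the sum of a K\"ahler form and a large multiple of the area form of the base.
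A neighborhood of $\sigma_0$ is the total space of $\cO(-h-1)\oplus\cO(h-q-2)$.
This bundle has the same degree as
$$\cN=\cO(-1)\oplus\cO(-q-2).$$
There is thus a smooth isomorphism between the two bundles which is holomorphic over a disk containing all circles~$O_i$.
Using this isomorphism and a cutoff function, we obtain a fibered structure~$J_0$ which is standard
over this disk and near~$W$ and agrees with the complex structure of~$\cN$ near~$\sigma_0$.

Let $P$ be the blowup of $(Q,J_0)$ along~$\sigma_0$.
It has no odd homology, and the lift of $J_0$ is tame as in the proof of Proposition~\ref{abs_prp}.
The exceptional divisor $\cE=\P\cN$ is a ruled surface with fiber class~$e$.
Its section $\wt\sigma=\P\cO(-1)$ has square $-q-1$ in~$\cE$, and $\cE\cdot\wt\sigma=-1$.

Let $F$ and $F'$ be the classes of the $y$-lines and $w$-lines in the fibers of~$Q$.
For $i\le q$, let $x_i$ be the crossing over which $\gamma_{2i-1}$ and $\gamma_{2i}$ lie on opposite sheets.
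The three points of $\sigma_0$, $Z_{2i-1}$, and $Z_{2i}$ over~$x_i$ have distinct $y$-coordinates and
distinct $w$-coordinates.
They lie on a unique curve $T_i$ of class $F+F'$, and this curve is smooth.
After scaling all $w_j$ by a generic constant, we can assume that its proper transform~$\wt T_i$ misses~$\wt\sigma$.
With $e_i\subset\cE$ denoting the fiber over~$x_i$, let
$$\Sigma=\wt\sigma\cup\bigcup_{i=1}^q\big(e_i\cup\wt T_i\big),\qquad A=[\Sigma].$$
The curve $\Sigma$ is a nodal tree of spheres with $A\cdot W=2q$.
Marked by its intersections with~$W$, it is a solution.\\

\noindent
(2) \emph{The contribution of $\Sigma$.}
The structure $J_0$ is integrable near~$\Sigma$.
The restriction of the normal bundle $\cN_\Sigma$ to a component is obtained from the normal bundle of
this component by allowing a simple pole at each node in the direction of the other branch;
see \cite[Section~2]{GHS}.
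It is an extension of two line bundles, with degrees as follows:
$$\begin{array}{c|c|c|c}
&\wt\sigma&e_i&\wt T_i\\ \hline
\hbox{normal bundle of the component}&(-q-1,\,-1)&(0,\,-1)&(1,\,0)\\
\hbox{restriction of }\cN_\Sigma&(-1,\,-1)&(1,\,0)&(2,\,0)
\end{array}$$
Here the poles on $\wt\sigma$ are tangent to~$\cE$ and the pole on $\wt T_i$ is tangent to the fiber of~$P$.
The curve $e_i$ is the transverse intersection of these two surfaces and has one pole tangent to each.
Removing the curves $\wt T_i$ and then the curves~$e_i$ one at a time, we find that
$$H^1(\Sigma;\cN_\Sigma)=0,\qquad\dim_\C H^0(\Sigma;\cN_\Sigma)=3q.$$
Thus, the deformations of $\Sigma$ are unobstructed and form a complex manifold of the expected dimension~$3q$.

There is an evident $3q$-dimensional family of deformations:
move each $x_i$ and replace $T_i$ by any nearby curve of class $F+F'$ in the new fiber which meets~$\sigma_0$.
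This family is therefore the full deformation space.
Evaluation at the contact points identifies it locally with the product of $q$ copies of
$$\big\{\big((x,y,w),(x,-y,w')\big)\big\}\subset W^2.$$
This submanifold is transverse to $Z_{2i-1}\times Z_{2i}$, because $O_{2i-1}$ and $O_{2i}$ cross transversely.

Near $\Sigma$, the space of stable maps is the zero set of a finite-dimensional Kuranishi map
which depends continuously on the almost complex structure; see \cite[Section~5.6]{DW}.
For an integrable structure, this local model can be taken to be holomorphic,
with the analytic deformation space as its zero scheme; see \cite{LT,Si}.
By the above, $\Sigma$ is then an isolated point of local degree~$\pm1$ for the constrained problem.
Thus, $\Sigma$ has a neighborhood~$\cU$ in the space of stable maps with the following property:
for generic $J$ close to~$J_0$, the signed number of $J$-holomorphic maps in~$\cU$ with $u(z_i)\in Z_i$ is~$\pm1$.
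We take $\cU$ so small that these maps are simple, have no constant components,
meet~$W$ only at the marked points, and have no component inside a small fixed neighborhood of~$W$.\\

\noindent
(3) \emph{There are no other solutions.}
Let $J_1$ be a fibered structure close to~$J_0$,
generic among those equal to $J_0$ on small disjoint closed neighborhoods of $\sigma_0$ and~$W$.
No $J_1$-holomorphic section of~$Q$ other than $\sigma_0$ lies in these neighborhoods,
since $H^0(\P^1;\cN)=0$ and the spheres in $W$ have degree~0 over~$\P^1$.
By the usual transversality argument \cite[Chapters~3,~8]{MS}, all other sections are regular,
and their evaluation maps at distinct points are transverse to any prescribed finite collection of submanifolds.

A solution for $J_1$ projects to a stable map into $Q$ of degree $A_0=\sigma_0+q(F+F')$.
This map consists of a section~$u_0$ and of trees lying in distinct fibers.
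A fiber meets at most two of the circles~$Z_i$, and so a tree carries at most two marked points.
The trees are non-constant because the circles are disjoint.
Call $p+p'$ the \textsf{size} of a tree of degree $pF+p'F'$.
Since $c_1(F)=c_1(F')=2$ and $c_1(\sigma_0)=-q-1$, we have $c_1(A_0)=3q-1$.

Suppose $u_0\neq\sigma_0$.
It then lies in a manifold of real dimension $6q-2$ minus 4 times the total size of the trees.
We compare this with the constraints.
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item A marked point on $u_0$ imposes 3 conditions.
\item A tree with one marked point lowers the dimension by at least~4.
\item A tree of size at least~2 with two marked points lowers it by at least~8.
\item A tree of size~1 with two marked points lowers it by~4.
Its image is one of the finitely many lines meeting two of the circles,
and meeting this line imposes 2~conditions on~$u_0$.
\end{enumerate}
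Each of the $2q$ marked points thus costs at least~3, which leaves a negative dimension.
Therefore, $u_0=\sigma_0$, and the trees have total degree $q(F+F')$.

All marked points now lie on trees.
A tree with a marked point joins $\sigma_0$ to~$W$ and so has $p\ge1$.
There are thus exactly $q$ such trees, each with $p=1$ and two marked points.
Since the numbers $w_j$ are distinct, each of them also has $p'\ge1$.
It follows that each has degree $F+F'$ and that there are no other trees.
Since only consecutive circles $O_j$ cross, the marked points are paired as $(z_{2i-1},z_{2i})$.
A tree with $p=1$ meets both components of the intersection of~$W$ with its fiber.
Over the crossing at which $\gamma_{2i-1}$ and $\gamma_{2i}$ lie on the same sheet,
one of these components is disjoint from~$\Gamma$.
Since solutions are $\Gamma$-supported, the $i$-th tree lies over~$x_i$ and its image is~$T_i$.

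The image cycle of the solution thus consists of the curves $\wt T_i$ and an effective divisor in~$\cE$.
The class of this divisor is determined by its degree over $\P^1$ and its intersection with~$\cE$,
and so it is $\wt\sigma+qe$.
Since $\wt\sigma\cdot(\wt\sigma+qe)=-1$ in~$\cE$, the divisor is the sum of $\wt\sigma$ and $q$ fibers.
By connectedness, these fibers are $e_1,\ldots,e_q$.
Thus, $\Sigma$ is the only solution for~$J_1$.\\

\noindent
(4) \emph{Regularity.}
Let $J$ be an almost complex structure on $P$ very close to~$J_1$, generic among those equal to it near~$W$.
By Gromov's Compactness Theorem, Lemma~\ref{closed_lmm}, and step~(3), all solutions for~$J$ lie in~$\cU$.
By the choice of~$\cU$, every $J$-holomorphic map in $\cU$ with $u(z_i)\in Z_i$ is a solution,
and the transversality theory for simple stable maps \cite[Chapter~6]{MS} applies to these maps.
The nodal ones form strata of negative dimension and so do not occur.
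The remaining ones are regular and are cut out transversely; they are finite in number by compactness.
By step~(2), $\fn=\pm1$.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp_thm}}
\label{sharppf_subs}

\noindent
Suppose $\ell\ge\rho$. Let $k=k'\in\{4,5\}$ have the parity of~$\rho$.
Take the contact problem of Lemma~\ref{RR_lmm} with
$$2h=\rho+k,\qquad d=\ell+k\ge\max(2h,5).$$
Proposition~\ref{abs_prp} gives a pair $(X,V)$ with rim tori module of rank $2h-k=\rho$
and an invariant equal to~$\pm1$ with $\ell$ contacts.
Its relative insertion has degree $n\ell-(2h-k)=n\ell-\rho$.\\

\noindent
Suppose $\ell<\rho$. Let $k\in\{4,5\}$ have the parity of~$\ell$ and $k'\in\{k,k+1\}$ have the parity of~$\rho$.
Take the contact problem of Lemma~\ref{Cl_lmm} with
$$2h=\rho+k',\qquad d=2q=\ell+k.$$
Then $q\le h$ and $d\ge\max(k',5)$.
Proposition~\ref{abs_prp} gives a pair $(X,V)$ with rim tori module of rank $2h-k'=\rho$
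and an invariant equal to~$\pm1$ with $\ell$ contacts.
Its relative insertion has degree $n\ell-\ell$. \qed

\begin{rmk}\label{lowdim_rmk}
The number $\fn$ of a regular contact problem is itself, up to sign, a relative GW-invariant of~$(P,W)$,
by the argument in step~(3) of the proof of Proposition~\ref{abs_prp} with no blowup.
Thus, the bound of Theorem~\ref{van_thm} is attained on a rational surface if $\rho$ is even and $0<\rho\le\ell$,
and on a 6-manifold if $\rho$ and $\ell$ are even and $\ell\le\rho$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BSS} B.~Bhatt, C.~Schnell, and P.~Scholze,
\emph{Vanishing theorems for perverse sheaves on abelian varieties, revisited},
Selecta Math.~24 (2018), no.~1, 63--84.

\bibitem{BC} T.~Blomme and F.~Carocci,
\emph{Correlated Gromov-Witten invariants}, arXiv:2409.09472.

\bibitem{DW} A.~Doan and T.~Walpuski,
\emph{Counting embedded curves in symplectic 6-manifolds}, arXiv:1910.12338.

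\bibitem{DF} W.~Dwyer and D.~Fried,
\emph{Homology of free abelian covers,~I}, Bull.~London Math.~Soc.~19 (1987), 350--352.

\bibitem{Ei} D.~Eisenbud,
\emph{Commutative Algebra with a View Toward Algebraic Geometry}, GTM~150, Springer, 1995.

\bibitem{EFS} D.~Eisenbud, G.~Fl{\o}ystad, and F.-O.~Schreyer,
\emph{Sheaf cohomology and free resolutions over exterior algebras},
Trans.~Amer.~Math.~Soc.~355 (2003), 4397--4426.

\bibitem{Go} D.~Gottlieb,
\emph{Splitting off tori and the evaluation subgroup}, Israel J.~Math.~66 (1989), 216--222.

\bibitem{GHS} T.~Graber, J.~Harris, and J.~Starr,
\emph{Families of rationally connected varieties}, J.~Amer.~Math.~Soc.~16 (2003), 57--67.

\bibitem{IP} E.~Ionel and T.~Parker,
\emph{Relative Gromov-Witten invariants}, Ann.~of Math.~157 (2003), 45--96.

\bibitem{LR} A.-M.~Li and Y.~Ruan,
\emph{Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds},
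Invent.~Math.~145 (2001), 151--218.

\bibitem{Li} J.~Li,
\emph{Stable morphisms to singular schemes and relative stable morphisms},
J.~Diff.~Geom.~57 (2001), 509--578.

\bibitem{LT} J.~Li and G.~Tian,
\emph{Comparison of the algebraic and the symplectic Gromov-Witten invariants}, arXiv:alg-geom/9712035.

\bibitem{LMW} Y.~Liu, L.~Maxim, and B.~Wang,
\emph{Mellin transformation, propagation, and abelian duality spaces}, arXiv:1709.02870.

\bibitem{Mc} D.~McDuff,
\emph{Examples of simply-connected symplectic non-K\"ahlerian manifolds},
J.~Diff.~Geom.~20 (1984), 267--277.

\bibitem{MS} D.~McDuff and D.~Salamon,
\emph{$J$-Holomorphic Curves and Symplectic Topology}, 2nd ed., AMS Colloquium Publications~52, 2012.

\bibitem{PS} S.~Papadima and A.~Suciu,
\emph{The spectral sequence of an equivariant chain complex and homology with local coefficients},
arXiv:0708.4262.

\bibitem{Si} B.~Siebert,
\emph{Algebraic and symplectic Gromov-Witten invariants coincide}, arXiv:math/9804108.

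\bibitem{SYZ} A.~Suciu, Y.~Yang, and G.~Zhao,
\emph{Homological finiteness of abelian covers}, arXiv:1204.4873.

\bibitem{TZ} M.~Tehrani and A.~Zinger,
\emph{On the rim tori refinement of relative Gromov-Witten invariants}, arXiv:1412.8204.

\bibitem{TZ2} M.~Tehrani and A.~Zinger,
\emph{On the refined symplectic sum formula for Gromov-Witten invariants}, arXiv:1412.8205.

\end{thebibliography}

\end{document}
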